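\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Iq}{\mathfrak{I}_q}
\newcommand{\Ms}{M_{1,s}^{\ll}}

\title{A short proof of the quenched level-2 large deviation principle\\ for random walk in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider random walk with bounded steps in a stationary and ergodic environment on $\ZZ^d$, $d\geq1$. Y\i lmaz proved a quenched large deviation principle for the pair empirical measure of the environment Markov chain, with an entropy formula for the rate function, when the logarithms of the transition probabilities have more than $d$ moments. We give a short proof of this theorem that uses neither minimax theorems nor correctors.

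The proof rests on one observation. If the walk is pinned at a deterministic endpoint, then its occupation measure, averaged over the environment, is exactly stationary and is absolutely continuous. It can therefore be inserted directly into the entropy formula.
\end{abstract}

\section*{Introduction}

Fix integers $d,B\geq1$, and let
\[\cR:=\{z\in\ZZ^d:0<|z|_1\leq B\}\qquad\text{and}\qquad U:=\{z\in\ZZ^d:|z|_1=1\}.\]
An environment $\omega=(\omega_x)_{x\in\ZZ^d}$ attaches to each site $x$ a probability vector $\omega_x=(\pi(x,x+z))_{z\in\cR}$. With the product topology, the set $\Omega$ of environments is compact and metrizable. The shifts act on it by $(T_y\omega)_x=\omega_{x+y}$. Throughout, $\PP$ is a Borel probability measure on $\Omega$ that is invariant and ergodic under the group of shifts, and $\EE$ is the corresponding expectation.

Random walk in a random environment (RWRE) is the Markov chain $X=(X_n)_{n\geq0}$ on $\ZZ^d$ with transition probabilities $\pi$. Its ``quenched'' law, for a given $\omega$ and starting point $x$, is $P_x^\omega$, with expectation $E_x^\omega$. The subscript $o$ stands for the origin. More generally, an ``environment kernel'' is a measurable $\hat\pi:\Omega\times\cR\to[0,1]$ with $\sum_z\hat\pi(\cdot,z)=1$, and $P_x^{\hat\pi,\omega}$ is the law of the walk that jumps from $y$ to $y+z$ with probability $\hat\pi(T_y\omega,z)$.

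The process $(T_{X_n}\omega)_{n\geq0}$ is known as the environment Markov chain. We study its pair empirical measure
\[\nu_{n,X}:=\frac1n\sum_{k=0}^{n-1}\delta_{(T_{X_k}\omega,\,X_{k+1}-X_k)}.\]
It takes values in the space $M_1(\Omega\times\cR)$ of probability measures, which is compact and metrizable in the weak topology. We write $\langle f,\mu\rangle$ for $\int f\,\mathrm{d}\mu$.

Probability measures $(Q_n)_{n\geq1}$ satisfy the large deviation principle (LDP) with a lower semicontinuous rate function $I\geq0$ if, for all open $G$ and closed $C$,
\[\liminf_{n\to\infty}\frac1n\log Q_n(G)\geq-\inf_GI\qquad\text{and}\qquad\limsup_{n\to\infty}\frac1n\log Q_n(C)\leq-\inf_CI.\]
Our reference for the general theory is \cite{DZ}.

\section{Statement of results}

\subsection{Previous results}

The quenched LDP for $X_n/n$ is due to Greven and den Hollander \cite{GdH} and Comets, Gantert and Zeitouni \cite{CGZ} when $d=1$. In higher dimensions, Zerner \cite{Zerner} and Varadhan \cite{Varadhan} obtain it by subadditivity. Rosenbluth \cite{Rosenbluth} finds a variational formula for the rate function by adapting the homogenization method of Kosygina, Rezakhanlou and Varadhan \cite{KRV}.

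Y\i lmaz \cite{Thesis,Yilmaz} extends this method to $\nu_{n,X}$. To state his theorem, let $(\mu)^1$ and $(\mu)^2$ be the images of $\mu\in M_1(\Omega\times\cR)$ under $(\omega,z)\mapsto\omega$ and $(\omega,z)\mapsto T_z\omega$, and put
\[\cS:=\{\mu\in M_1(\Omega\times\cR):(\mu)^1=(\mu)^2\ll\PP\}.\]
Every $\mu\in\cS$ can be written as
\[\mathrm{d}\mu(\omega,z)=\rho(\omega,z)\,\mathrm{d}\PP(\omega),\qquad\rho(\omega,z)=\phi(\omega)\hat\pi(\omega,z),\]
where $\phi=\sum_z\rho(\cdot,z)$ and $\hat\pi$ is an environment kernel. Its entropy is
\[H(\mu):=\langle\ell,\mu\rangle,\qquad\text{where}\quad\ell(\omega,z):=\log\frac{\hat\pi(\omega,z)}{\pi(0,z)}.\]
Since $\langle\mathrm{e}^{-\ell},\mu\rangle\leq1$, the negative part of $\ell$ is $\mu$-integrable and $H(\mu)\in[0,\infty]$. Let
\[\Ms:=\{\mu\in\cS:\hat\pi(\cdot,z)>0\ \ \PP\text{-a.s.\ for each }z\in U\}.\]
Define $\Iq:=H$ on $\Ms$ and $\Iq:=\infty$ on the rest of $M_1(\Omega\times\cR)$. Its Fenchel--Legendre transforms are
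\[\Iq^*(f):=\sup_{\mu\in M_1(\Omega\times\cR)}\{\langle f,\mu\rangle-\Iq(\mu)\},\qquad\Iq^{**}(\mu):=\sup_{f\in C_b(\Omega\times\cR)}\{\langle f,\mu\rangle-\Iq^*(f)\}.\]

\begin{theorem}[Quenched level-2 LDP]\label{main}
Suppose that, for some $p>d$,
\begin{equation}\label{moment}
\EE\left[|\log\pi(0,z)|^p\right]<\infty\qquad\text{for each }z\in U.
\end{equation}
Then, for $\PP$-a.e.\ $\omega$, the laws $(P_o^\omega(\nu_{n,X}\in\cdot\,))_{n\geq1}$ satisfy the LDP with rate function $\Iq^{**}$.
\end{theorem}

\begin{remark}
This is the main result of \cite{Thesis} and Theorem 1 of \cite{Yilmaz}. There, (\ref{moment}) is assumed for every $z\in\cR$. Our proof needs it only for the unit steps.
\end{remark}

The difficult half is the upper bound. The proof in \cite{Thesis} approximates by finite $\sigma$-algebras, applies a minimax theorem twice, and extracts a corrector by weak compactness and Mazur's theorem. It then quotes from \cite{Rosenbluth} the fact that correctors grow sublinearly. The minimax method also underlies the extensions to the process level \cite{RS11}, to random potentials \cite{RSY13} and to percolation clusters \cite{BMO}.

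Shorter arguments are known for parts of this theory. Rassoul-Agha and Sepp\"al\"ainen \cite{RS14} show by subadditivity that the limiting logarithmic moment generating function exists. Together with Y\i lmaz \cite{RSY17}, they derive its formula in terms of correctors without a minimax theorem. These two arguments do not give the entropy formula. They also assume a condition (``class $\mathcal{L}$'') that does not follow from (\ref{moment}) in a general ergodic environment with $d\geq2$.

\subsection{Our results}

We prove Theorem \ref{main} by comparing the moment generating function directly with the entropy. Assume (\ref{moment}) from now on. The main step is

\begin{theorem}\label{LMGF}
For every $f\in C_b(\Omega\times\cR)$ and $\PP$-a.e.\ $\omega$,
\begin{equation}\label{upper}
\limsup_{n\to\infty}\frac1n\log E_o^\omega\left[\mathrm{e}^{n\langle f,\nu_{n,X}\rangle}\right]\leq\Iq^*(f).
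\end{equation}
\end{theorem}

Here is the idea. The two marginals of the occupation measure of a path from $0$ to $x$ differ by $\delta_{T_x\omega}-\delta_\omega$. If $x$ is deterministic, this difference has $\PP$-average zero, however the path depends on $\omega$. The averaged and normalized occupation measure thus lies in $\cS$. No limit is taken, so absolute continuity cannot be lost. Jensen's inequality then gives a point-to-point version of (\ref{upper}) in expectation, with no error term (Lemma \ref{pinned}). The ergodic theorems make this bound almost sure and uniform in $x$.

Theorem \ref{LMGF} is proved in Subsection \ref{secLMGF}, and Theorem \ref{main} is deduced in Subsection \ref{secLDP}. Besides Birkhoff's theorem and martingale convergence, we use three classical facts.
\begin{description}
\item[Kingman's theorem \cite{Kingman}.] Let $T$ preserve $\PP$, and let $(Y_k)_{k\geq1}$ be integrable. If $Y_{j+k}\geq Y_j+Y_k\circ T^j$ for all $j,k$ and $\sup_k\EE[Y_k]/k<\infty$, then $Y_k/k$ converges a.s.\ and in $L^1(\PP)$.
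\item[The $\ZZ^d$ ergodic theorem {\cite[Appendix 14.A]{Georgii}}.] If $Y\in L^1(\PP)$, then the average of $Y\circ T_v$ over $\{v:|v|_\infty\leq r\}$ converges a.s.\ to $\EE[Y]$ as $r\to\infty$.
\item[The Fenchel--Moreau theorem {\cite[Chapter I]{ET}}.] If $J:M_1(\Omega\times\cR)\to[0,\infty]$ is convex and not identically infinite, then $J^{**}$ is its largest lower semicontinuous minorant. In particular, $\inf_GJ^{**}=\inf_GJ$ for every open $G$.
\end{description}

\begin{remark}
Lemma \ref{pinned} is the step that we have not seen elsewhere. It is modelled on the fact that the occupation measure of a cycle in a finite graph is stationary; see \cite[Section 8]{GRS} for the role of cycles in periodic environments. Bates \cite{Bates} uses limits of empirical measures along paths to get a variational formula in i.i.d.\ first-passage percolation.

The other ideas are borrowed. Maximizing over the number of steps comes from \cite{Varadhan}. Combining Kingman's theorem with a continuity estimate is the usual route to a shape theorem \cite{Boivin,Bjorklund,AT}. Our estimate is Morrey's inequality, and $p>d$ serves the same purpose in \cite{KRV,Rosenbluth}. Subsection \ref{secLDP} is the standard argument, as in \cite{Thesis}, and includes a proof of Kozlov's ergodicity lemma \cite{Kozlov}. The mixing step in Lemma \ref{entropy} is also from \cite{Thesis}.
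\end{remark}

\section{LDP for the pair empirical measure}

A path is a finite sequence $\gamma=(x_0,\ldots,x_n)$ with steps in $\cR$. Write $P_{x_0}^\omega(\gamma)$ for the probability that the walk begins with $\gamma$. For a function $\psi$ on $\Omega\times\cR$, set
\[S_\gamma\psi:=\sum_{k=0}^{n-1}\psi(T_{x_k}\omega,x_{k+1}-x_k).\]
If $\hat\pi$ and $\ell$ belong to some $\mu\in\cS$, then
\begin{equation}\label{RN}
P_o^{\hat\pi,\omega}(\gamma)=\mathrm{e}^{S_\gamma\ell}\,P_o^\omega(\gamma)
\end{equation}
whenever both probabilities are positive.

\subsection{Entropy}

We first check that the positivity condition in $\Ms$ has no effect on $\Iq^*$.

\begin{lemma}\label{entropy}
\begin{itemize}
\item[(a)] A measure $\mu\in\cS$ is in $\Ms$ if and only if $\rho(\cdot,z)>0$ $\PP$-a.s.\ for each $z\in U$.
\item[(b)] $\Iq$ is convex and not identically infinite. In particular, $\Iq^*$ is finite.
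\item[(c)] $\langle f,\mu\rangle-H(\mu)\leq\Iq^*(f)$ for every $\mu\in\cS$ and $f\in C_b(\Omega\times\cR)$.
\end{itemize}
\end{lemma}

\begin{proof}
The equality $(\mu)^1=(\mu)^2$ gives $\phi(T_z\omega)\geq\phi(\omega)\hat\pi(\omega,z)$ a.s. Hence, for $\mu\in\Ms$, the set $\{\phi>0\}$ is shift-invariant up to null sets and has full measure. This proves ``only if'' in (a), and ``if'' is clear.

The function $(a,b)\mapsto a\log(a/b)$ is convex on $[0,\infty)^2$, with the usual conventions at zero. Since $\rho$ and $\phi$ are linear in $\mu$,
\[H(\mu)=\EE\sum_{z\in\cR}\rho(\cdot,z)\log\frac{\rho(\cdot,z)}{\phi\,\pi(0,z)}\]
is convex on $\cS$. The set $\Ms$ is convex by (a). It contains the product $\mu_o$ of $\PP$ and the uniform law on $U$, and $H(\mu_o)<\infty$ by (\ref{moment}). This proves (b).

For $\mu\in\cS$ and $0<t<1$, we have $(1-t)\mu+t\mu_o\in\Ms$ by (a). By convexity,
\[\Iq^*(f)\geq(1-t)\{\langle f,\mu\rangle-H(\mu)\}+t\{\langle f,\mu_o\rangle-H(\mu_o)\}.\]
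Let $t\to0$ to get (c).
\end{proof}

\subsection{Logarithmic moment generating function}\label{secLMGF}

Fix $f\in C_b(\Omega\times\cR)$. Adding a constant to $f$ adds it to both sides of (\ref{upper}), so we may assume that
\[\Iq^*(f)=0.\]
For $x,y\in\ZZ^d$, define
\[Z_n(x,y):=\sum_\gamma\mathrm{e}^{S_\gamma f}P_x^\omega(\gamma)\qquad\text{and}\qquad g(x,y):=\sup_{n\geq1}\log Z_n(x,y),\]
where the sum is over the $n$-step paths from $x$ to $y$. Keeping a single nearest-neighbor path in the sum and using (\ref{moment}), we see that
\begin{equation}\label{negative}
g(0,x)^-\leq\left(\log Z_{|x|_1+2}(0,x)\right)^-\in L^p(\PP).
\end{equation}
The definitions and the inequality $Z_{m+n}(x,v)\geq Z_m(x,y)Z_n(y,v)$ give
\begin{equation}\label{super}
g(x,y)\circ T_v=g(x+v,y+v)\qquad\text{and}\qquad g(x,v)\geq g(x,y)+g(y,v).
\end{equation}
Our goal is to show that $g(0,x)\leq o(n)$, uniformly in $|x|_\infty\leq Bn$.

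\subsubsection*{The bound in expectation}

\begin{lemma}\label{pinned}
$\EE[g(0,x)]\leq0$ for every $x\in\ZZ^d$.
\end{lemma}

\begin{proof}
For $N\geq|x|_1+2$, let $g_N:=\max_{1\leq n\leq N}\log Z_n(0,x)$. It is integrable, by (\ref{negative}) and because $g_N\leq N\|f\|_\infty$. By monotone convergence, it is enough to show that $\EE[g_N]\leq0$.

Let $\tau=\tau(\omega)$ be the smallest $n$ attaining the maximum. Then
\[Q^\omega(\gamma):=\mathrm{e}^{S_\gamma f-g_N}P_o^\omega(\gamma)\]
is a probability measure on the $\tau$-step paths from $0$ to $x$. Below, $\sum_\gamma$ runs over those with $Q^\omega(\gamma)>0$. Define $\mu\in M_1(\Omega\times\cR)$ by
\begin{equation}\label{occupation}
\EE[\tau]\,\langle\psi,\mu\rangle=\EE\sum_\gamma Q^\omega(\gamma)\,S_\gamma\psi
\end{equation}
for measurable $\psi\geq0$. The identity extends to every $\psi$ with $\psi^+\in L^1(\mu)$.

We claim that $\mu\in\cS$. If $\PP(A)=0$, then a.s.\ no shift of $\omega$ lies in $A$, so $(\mu)^1(A)=0$. Next, take $\psi(\omega,z)=h(T_z\omega)-h(\omega)$ with $h$ bounded and measurable. Then $S_\gamma\psi=h(T_x\omega)-h(\omega)$ for every $\gamma$, so the right side of (\ref{occupation}) is $\EE[h\circ T_x-h]=0$. Thus $(\mu)^1=(\mu)^2$, and the claim holds.

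Let $\hat\pi$ and $\ell$ belong to $\mu$. Since $\mu(\hat\pi=0)=0$, (\ref{occupation}) shows that a.s.\ every path in the sum has $P_o^{\hat\pi,\omega}(\gamma)>0$. By (\ref{RN}) and Jensen's inequality,
\[g_N-\sum_\gamma Q^\omega(\gamma)\,S_\gamma(f-\ell)=\sum_\gamma Q^\omega(\gamma)\log\frac{P_o^{\hat\pi,\omega}(\gamma)}{Q^\omega(\gamma)}\leq\log\sum_\gamma P_o^{\hat\pi,\omega}(\gamma)\leq0.\]
The last step holds because, for fixed $\omega$, the paths all have the same length. Take expectations, and use (\ref{occupation}) and Lemma \ref{entropy}(c):
\[\EE[g_N]\leq\EE[\tau]\,\{\langle f,\mu\rangle-H(\mu)\}\leq\EE[\tau]\,\Iq^*(f)=0.\qedhere\]
\end{proof}

In particular, every $g(x,y)$ is integrable, and hence a.s.\ finite.

\subsubsection*{The almost sure bound}

\begin{lemma}\label{rays}
For every $x\in\ZZ^d$, $\lim_{k\to\infty}g(0,kx)/k\leq0$ holds $\PP$-a.s.
\end{lemma}

\begin{proof}
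By (\ref{super}), Lemma \ref{pinned} and Kingman's theorem for $T_x$, the limit $\lambda$ exists a.s.\ and $\EE[\lambda]\leq0$. For any $v\in\ZZ^d$, (\ref{super}) gives
\[g(0,kx)\geq g(0,v)+g(0,kx)\circ T_v+g(v,0)\circ T_{kx}.\]
After division by $k$, the first and last terms on the right tend to zero in probability. So $\lambda\geq\lambda\circ T_v$ a.s., and equality holds because both sides have the same mean. By ergodicity, $\lambda=\EE[\lambda]$ a.s.
\end{proof}

To control $g(0,\cdot)$ between finitely many rays, we use a discrete Morrey inequality.

\begin{lemma}\label{morrey}
Let $D\subset\ZZ^d$ be a translate of $\{0,\ldots,L-1\}^d$. Suppose that $u,w:D\to\mathbb{R}$ satisfy $|u(v)-u(v')|\leq w(v)$ whenever $|v-v'|_\infty\leq1$. Then, with $c:=2p/(p-d)$,
\[\max_Du-\min_Du\leq c\,L^{1-d/p}\Big(\sum_{v\in D}w(v)^p\Big)^{1/p}.\]
\end{lemma}

\begin{proof}
We may take $D=\{0,\ldots,L-1\}^d$. Fix $x\in D$, let $\zeta$ be uniform on $[0,L)^d$, and round down each coordinate to define
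\[x_k:=\left\lfloor x+\tfrac kL(\zeta-x)\right\rfloor\in D,\qquad0\leq k\leq L.\]
Then $x_0=x$, $|x_k-x_{k-1}|_\infty\leq1$, and $x_L$ is uniform on $D$. For $k\geq1$, the point being rounded is uniform on a cube of side $k$, so $x_k$ takes each value with probability at most $k^{-d}$. If $\bar u$ is the average of $u$ over $D$, then
\[|u(x)-\bar u|\leq\sum_{k=1}^LE[w(x_k)]\leq\sum_{k=1}^LE[w(x_k)^p]^{1/p}\leq\sum_{k=1}^Lk^{-d/p}\Big(\sum_{v\in D}w(v)^p\Big)^{1/p}.\]
Finally, $\sum_{k=1}^Lk^{-d/p}\leq\int_0^Lt^{-d/p}\,\mathrm{d}t=\frac c2L^{1-d/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LMGF}]
Let $W:=\sum_{|e|_\infty\leq1}\left(g(0,e)^-+g(e,0)^-\right)$. By (\ref{super}),
\[|g(0,v)-g(0,v')|\leq g(v,v')^-+g(v',v)^-\leq W(T_v\omega)\qquad\text{if }|v-v'|_\infty\leq1.\]
We have $W\in L^p(\PP)$ by (\ref{negative}), so the $\ZZ^d$ ergodic theorem gives
\[K(\omega):=\sup_{r\geq1}\Big(r^{-d}\sum_{|v|_\infty\leq r}W(T_v\omega)^p\Big)^{1/p}<\infty\qquad\PP\text{-a.s.}\]

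Fix an integer $m\geq1$, and let $L:=\lfloor Bn/m\rfloor+1$. The box $V_n:=\{-mL,\ldots,mL-1\}^d$ contains every possible value of $X_n$. It is tiled by the cubes $Ly+\{0,\ldots,L-1\}^d$ with $y\in\{-m,\ldots,m-1\}^d$. Apply Lemma \ref{morrey} to $g(0,\cdot)$ on each cube:
\[\max_{x\in V_n}g(0,x)\leq\max_{|y|_\infty\leq m}g(0,Ly)+c\,L^{1-d/p}(mL)^{d/p}K.\]
As $n\to\infty$, we have $L/n\to B/m$, and the finite set of $y$'s does not change. Since
\[E_o^\omega\left[\mathrm{e}^{n\langle f,\nu_{n,X}\rangle}\right]=\sum_{x\in V_n}Z_n(0,x)\leq(2mL)^d\exp\Big(\max_{x\in V_n}g(0,x)\Big),\]
Lemma \ref{rays} shows that the left side of (\ref{upper}) is a.s.\ at most $cBK\,m^{d/p-1}$. As $m\to\infty$, this tends to $0=\Iq^*(f)$.
\end{proof}

\subsection{Large deviation principle}\label{secLDP}

We now prove Theorem \ref{main}.

\subsubsection*{Upper bound}

Both sides of (\ref{upper}) are $1$-Lipschitz in $f$ for the supremum norm, and $C_b(\Omega\times\cR)$ is separable. Hence, for $\PP$-a.e.\ $\omega$, (\ref{upper}) holds for all $f$ at once. Fix such an $\omega$, a closed set $C$, and a real number $a<\inf_C\Iq^{**}$. The open sets
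\[G_f:=\{\mu:\langle f,\mu\rangle-\Iq^*(f)>a\},\qquad f\in C_b(\Omega\times\cR),\]
cover $C$, and by compactness finitely many of them do. By Chebyshev's inequality and (\ref{upper}), $P_o^\omega(\nu_{n,X}\in G_f)\leq\mathrm{e}^{-na+o(n)}$ for each $f$. Therefore
\[\limsup_{n\to\infty}\frac1n\log P_o^\omega(\nu_{n,X}\in C)\leq-a.\]
Let $a$ increase to $\inf_C\Iq^{**}$.

\subsubsection*{Lower bound}

By Lemma \ref{entropy}(b) and the Fenchel--Moreau theorem, $\inf_G\Iq^{**}=\inf_G\Iq$ for every open $G$. It is therefore enough to fix an open $G$ and a $\mu\in G\cap\Ms$ with $H(\mu)<\infty$, and to prove that
\begin{equation}\label{lower}
\liminf_{n\to\infty}\frac1n\log P_o^\omega(\nu_{n,X}\in G)\geq-H(\mu)\qquad\PP\text{-a.s.}
\end{equation}
Indeed, letting $G$ run through a countable base, and $\mu$ through a minimizing sequence in each such $G$, we get a single null set that serves for all open sets.

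Sample $\omega$ from $\phi\,\mathrm{d}\PP$ and then $X$ from $P_o^{\hat\pi,\omega}$. Since $(\mu)^1=(\mu)^2$, the sequence $(T_{X_k}\omega,X_{k+1}-X_k)_{k\geq0}$ is stationary with marginal $\mu$. It is also ergodic. To see this, take an invariant event $A$ and set $h(\omega):=P_o^{\hat\pi,\omega}(A)$. By the Markov property and martingale convergence, $h(T_{X_k}\omega)\to\mathbf{1}_A$ a.s. A stationary sequence that converges is a.s.\ constant in $k$, so $h(\omega)=h(T_{X_1}\omega)=\mathbf{1}_A$ a.s. By Lemma \ref{entropy}(a), $h=h\circ T_z$ holds $\PP$-a.s.\ for each $z\in U$. Thus $h$ is a.s.\ constant and $A$ is trivial.

We have $\ell\in L^1(\mu)$, and $\phi>0$ $\PP$-a.s. Apply Birkhoff's theorem to $\ell$ and to a countable dense subset of $C_b(\Omega\times\cR)$. It shows that, for $\PP$-a.e.\ $\omega$ and every $\epsilon>0$, the events
\[A_n:=\{\nu_{n,X}\in G,\ \langle\ell,\nu_{n,X}\rangle\leq H(\mu)+\epsilon\}\]
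satisfy $P_o^{\hat\pi,\omega}(A_n)\to1$. By (\ref{RN}),
\[P_o^\omega(\nu_{n,X}\in G)\geq\mathrm{e}^{-n(H(\mu)+\epsilon)}\,P_o^{\hat\pi,\omega}(A_n).\]
Letting $n\to\infty$ and then $\epsilon\to0$ gives (\ref{lower}). This completes the proof of Theorem \ref{main}.\qed

\end{document}
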